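\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\ZFCm{\mathsf{ZFC}^-}
\newcommand\KP{\mathsf{KP}}
\newcommand\DC{\mathsf{DC}}
\newcommand\ATR{\mathsf{ATR}}
\newcommand\ck{\omega_1^{\mathrm{CK}}}
\newcommand\rest{{\upharpoonright}}
\newcommand\Scal{\mathcal S}
\newcommand\Fcal{\mathcal F}
\newcommand\Kcal{\mathcal K}
\newcommand\Ocal{\mathcal O}
\renewcommand\phi{\varphi}

\title{Minimal upper bounds for admissible sets without dependent choice}
\author{Claude}
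\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03D60; Secondary 03D30, 03C70}
\keywords{hyperdegree, minimal upper bound, admissible set, dependent choice}

\begin{document}

\begin{abstract}
Sacks proved that the hyperdegrees in a countable admissible set have a minimal upper bound, provided the set satisfies $\Sigma_1$ dependent choice. I study what happens without this proviso and obtain three results. $(1)$ There is a countable admissible set, of any prescribed countable admissible height above $\omega$, whose hyperdegrees have no minimal upper bound. $(2)$ If the height is $\omega_1^x$ for a real $x$ in the set, then dependent choice can be replaced by a $\Sigma_1$ supply of witnesses to nonreducibility, and in particular by $\ATR_0$. $(3)$ An increasing sequence of hyperdegrees has a minimal upper bound whenever its join has the same Church--Kleene ordinal as its first term. An exact criterion remains to be found.
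\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is a hypothesis in the following classical result.

\begin{theorem*}[Sacks \cite{sacks1976}]
Let $A$ be a countable admissible set which satisfies $\Sigma_1$ dependent choice. Then the hyperdegrees of the reals in $A$ have a minimal upper bound.
\end{theorem*}

The proof forces with the pointed perfect trees of $A$, and it uses dependent choice to carry out fusions inside $A$. Is the hypothesis needed? Abramson \cite{abramson1979} found an admissible set over which this forcing fails to produce a minimal upper bound. Lubarsky \cite{lubarsky1989} then showed that Abramson's set has such a bound all the same. So the known obstruction was an obstruction to the method, and it remained possible that the theorem holds for every countable admissible set. I show that it does not.

\begin{maintheorem}\label{main:neg}
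For every real $X$ there is a countable, locally countable admissible set $A$ of height $\omega_1^X$, with $X \in A$, whose hyperdegrees have no minimal upper bound.
\end{maintheorem}

Every countable admissible ordinal above $\omega$ has the form $\omega_1^X$ \cite{sacks1976}, so examples occur at every possible height. In particular the theorem gives a negative answer to the question, recorded in \cite{lubarsky1989} and \cite{welch2014}, of whether every countable set of hyperdegrees has a minimal upper bound. An admissible example must meet two competing demands. Every upper bound has to compute objects which $A$ lacks, and yet their absence from $A$ must not amount to a failure of collection.

In the other direction, dependent choice can be traded for a hypothesis of a different kind.

\begin{maintheorem}\label{main:pos}
Let $A$ be a countable admissible set whose height is $\omega_1^{x_0}$ for some real $x_0 \in A$. Suppose that $R$ is a relation on the reals of $A$, $\Sigma_1$ over $A$ with parameters, such that $R(x,y)$ implies $y \not\le_h x$, and such that for every real $x \in A$ there is $y$ with $R(x,y)$. Then the hyperdegrees in $A$ have a minimal upper bound. Such an $R$ exists if the reals of $A$ satisfy $\ATR_0$.
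\end{maintheorem}

The same method applies with no admissibility assumption.

\begin{maintheorem}\label{main:seq}
If $x_0 <_h x_1 <_h \cdots$ and $\omega_1^{\bigoplus_n x_n} = \omega_1^{x_0}$, then $\{x_n : n \in \omega\}$ has a minimal upper bound.
\end{maintheorem}

For countable admissible sets of height $\ck$, the picture is now as follows.

\begin{center}
\begin{tabular}{c|c}
additional hypothesis & always a minimal upper bound? \\
\hline
$\Sigma_1$-$\DC$ & Y (Sacks) \\
$\Sigma_1$ witnesses to nonreducibility & Y \\
none & N
\end{tabular}
\end{center}

The plan for main theorem \ref{main:neg} has a parallel in Williams's work on minimal models of second-order set theory \cite{williams2019}, which uses two devices. One is a \emph{deciding tree}, all of whose long nodes decide prescribed sentences, so that a branch obeys the truth lemma without being fully generic. The other is the use of ill-foundedness to find a smaller model inside a given one. I build a system of deciding conditions inside an ill-founded model. This produces Borel classes \emph{all} of whose members obey the truth lemma at standard levels. An overspill argument puts a member of one of these classes below any candidate for a minimal upper bound. The truth lemma then shows that deleting part of that member leaves a strictly smaller upper bound.

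After preliminaries and a review of earlier work, section \ref{sec:dec} sets up the deciding conditions. Section \ref{sec:neg} proves main theorem \ref{main:neg}. Section \ref{sec:pos}, which is independent of those two sections, proves main theorems \ref{main:pos} and \ref{main:seq}.

\section{Preliminaries}

Subsets of $\omega$, and functions between recursively presented countable sets, are all called reals. An \emph{upper bound} for a set $I$ of reals is a real $z$ with $x \le_h z$ for all $x \in I$. It is \emph{minimal} if no $w <_h z$ is an upper bound. An \emph{ideal} is a nonempty set of reals closed under $\oplus$ and downward closed under $\le_h$. Admissible sets are transitive models of $\KP$ containing $\omega$. Such a set is \emph{locally countable} if it thinks every set is countable.

Write $\gamma$ for $\ck$, and call $x$ \emph{low} if $\omega_1^x = \gamma$. An \emph{operator} is a total $\Delta^1_1$ function from reals to reals. The following facts are standard; see \cite{sacks1990} and \cite{barwise1975}.

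\begin{fact}\label{fact:hyp}\
\begin{enumerate}
\item $L_{\omega_1^x}[x]$ is admissible and locally countable, and its reals are those hyperarithmetic in $x$. A subset of $\omega$ is $\Sigma_1$ over it, with parameters, if and only if it is $\Pi^1_1(x)$.
\item $\Pi^1_1(z)$ is closed under the quantifier $\exists Y \le_h z$. Every $\Pi^1_1(z)$ relation on $\omega$ is uniformized by a $\Pi^1_1(z)$ partial function.
\item (Spector) If $z$ is not low then $\Ocal \le_h z$.
\item (Gandy) A nonempty $\Sigma^1_1(x)$ set has a member $y \le_h \Ocal^x$ with $\omega_1^{x \oplus y} = \omega_1^x$.
\item If $z$ is low and $w \le_h z$, then $w = F(z)$ for an operator $F$. Uniformly $\Delta^1_1$ sets have uniformly recursive Borel codes.
\item (Boundedness) Let $u$ be low. The order types in a $\Sigma^1_1(u)$ set of well-orders are bounded below $\gamma$. If $S$ is a $\Sigma^1_1(u)$ set of pairs $(y,w)$ with $y \le_h w$, then there is an operator $J$ with $y \le_T J(w)$ for all $(y,w) \in S$.\footnote{Apply the first assertion to the linear orders which, for some $(y,w) \in S$, carry a jump hierarchy over $w$ no level of which computes $y$. These are well-orders, since an ill-founded level would compute every real hyperarithmetic in $w$.}
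\item (Harrison) If the projection to the first coordinate of a $\Pi^0_1(x)$ class $\Kcal \subseteq 2^\omega \times \omega^\omega$ has a member not hyperarithmetic in $x$, then there is a continuous map $2^\omega \to \Kcal$ whose first coordinate is injective.
\end{enumerate}
\end{fact}

$\ZFCm$ is set theory without Powerset, with Collection and the well-ordering principle. It proves the facts above. I identify the well-founded part of an $\omega$-model $N$ of $\ZFCm$ with a transitive set, which is admissible. Its ordinals are the \emph{standard} ordinals of $N$. If $N$ is coded by a real $D$ and $x \in N$, then the well-founded part has height at least $\omega_1^x$ and at most $\omega_1^D$.

I also need the following theorem, which goes back to Friedman \cite{friedman1973}. See \cite[theorem 2.15]{chan2017} for this formulation.

\begin{fact}\label{fact:omit}
Let $A$ be a countable admissible set. Let $U$ be a consistent theory in $\mathcal L_A$ which is $\Sigma_1$ over $A$, contains $\KP$, and contains $\forall v\,(v \in \dot a \leftrightarrow \bigvee_{b \in a} v = \dot b)$ for each $a \in A$. Then $U$ has a model whose standard ordinals are exactly the ordinals of $A$.
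\end{fact}

\section{Historical background}

Gandy and Sacks \cite{gandy-sacks1967} obtained a minimal hyperdegree by perfect set forcing, and the theorem of Sacks quoted above extends their argument to upper bounds. The examples of Abramson and Lubarsky are based on Steel's forcing with tagged trees \cite{steel1978}. To my knowledge Lubarsky's paper is the most recent published progress on the problem.

The tags in section \ref{sec:dec}, and the lifting of an extension from a lower level to a higher one, are adapted from Steel. The idea of a closed set all of whose members behave generically through many levels is Harrington's. He also applied it along a nonstandard ordinal notation; see \cite{gerdes2010} and \cite{harrington-gerdes2025}. I need a whole system of such classes, closed under deleting coordinates, with a separate level of uniqueness for each coordinate. I construct it directly. Williams's deciding trees follow Kossak and Schmerl \cite{kossak-schmerl2006} and Hamkins, Linetsky, and Reitz \cite{hlr2013}.

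The cut in lemma \ref{lem:cut} is built with a version of Dekker's true stages. Dependent choice is used in a related way, to restrict the oracles in which a set can be $\Pi^1_1$, by Jacobsen-Grocott \cite{jacobsen-grocott}.

Section \ref{sec:pos} combines Gandy--Harrington forcing with coding into perfect sets. Lemma \ref{lem:code} is an effective form of the coding arguments of Groszek and Slaman \cite{groszek-slaman1998} and of Veli\v ckovi\'c and Woodin \cite{velickovic-woodin1998}. Using such coding to show that a function lies above the identity is an idea of Lutz and Siskind \cite{lutz-siskind2025}, who applied it to order-preserving functions on the Turing degrees.

\section{Deciding conditions}\label{sec:dec}

This section takes place in $\ZFCm$. Fix a countable linear order $(T,\prec)$ with least element $o$, a countable limit ordinal $\alpha$, and a function $\rho : T \to \alpha$. The elements of $T$ will index columns. Informally, column $s$ is free at levels below $\rho(s)$ and is determined from level $\rho(s)$ on.

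A \emph{$t$-row} is a finitely supported function $T \to \omega$ which is zero at every $s \preceq t$. A \emph{$t$-string} is a finite sequence of $t$-rows, and a \emph{$t$-path} is an infinite one. For a string or path $Y$, write $Y(n,s)$ for the entry in row $n$ and column $s$, and $Y_s$ for column $s$. Write $Y^b$ for the result of replacing every column $s \preceq b$ by zeros.

A \emph{mark} is a pair $(b,\sigma)$ where $\sigma$ is a nonempty $b$-string. Its \emph{index} is $b$ and its \emph{length} is $|\sigma|$. For $t \preceq b$, it \emph{lies on} a $t$-string or $t$-path $Y$ if $\sigma \subseteq Y^b$.

\begin{definition}
\emph{Sentences} describe a set $M$ of marks together with a path $Y$.
\begin{itemize}
\item The \emph{atoms} are $[m \in M]$, for $m$ a mark, and $[Y(n,s) = k]$. They have level $0$. The first kind is \emph{over} every $t$, and the second is over every $t \prec s$.
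\item A \emph{compound sentence} is a triple $(t,\xi,\Psi)$, where $0 < \xi < \rho(t)$ and $\Psi$ is a set of sentences over $t$ of level less than $\xi$. It has index $t$ and level $\xi$, and it is over every $b \preceq t$. It is true when no member of $\Psi$ is true.
\end{itemize}
\end{definition}

Fix a countable set $\Fcal$ of sentences closed under subsentences, and an injection $\# : \Fcal \to \omega$.

\begin{definition}
For $\eta \le \alpha$, an \emph{$\eta$-precondition} $p$ consists of
\begin{itemize}
\item a number $n^p$ and a finite set $M^p$ of marks of length at most $n^p$;
\item a function $h^p : M^p \to \eta + 1$, which gives each mark a \emph{tag};
\item an $o$-string $g^p$ of length $n^p$ which is zero in every column $s$ with $\rho(s) > \eta$.
\end{itemize}
These must satisfy
\begin{equation}\tag{$*$}
\text{if $(b,\sigma) \in M^p$, $s \succ b$, and $\rho(s) \le h^p(b,\sigma)$, then $\sigma_s \subseteq g^p_s$.}
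\end{equation}
For $Y$ of length at least $n^p$, let $v^p(b,Y)$ be the tag of the longest mark of $p$ with index $b$ lying on $Y$. If there is no such mark, let $v^p(b,Y) = \eta$.

For $\eta$-preconditions, $q \le p$ means the following. We have $g^q \supseteq g^p$ and $h^q \supseteq h^p$. Moreover every \emph{new} mark $(b,\tau) \in M^q \setminus M^p$ has length greater than $n^p$, and
\[
h^q(b,\tau) < v^p(b,\tau) \quad\text{or}\quad v^p(b,\tau) = \eta.
\]
For $\xi \le \eta$, the $\xi$-precondition $\pi_\xi p$ is obtained by replacing each tag $h$ by $\min(h,\xi)$, and replacing each column $s$ of $g^p$ with $\rho(s) > \xi$ by zeros.
\end{definition}

The top tag $\eta$ plays the part of Steel's $\infty$. Note that a new tag is compared only with an old one. Marks added in the same step need not have decreasing tags.

\begin{definition}
A pair $(p,\sigma)$ is \emph{pointed of type $(\eta,t)$} if $p$ is an $\eta$-precondition, $\sigma$ is a $t$-string of length $n^p$, and
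\begin{itemize}
\item $\sigma_s = g^p_s$ for all $s \succ t$ with $\rho(s) \le \eta$;
\item $v^p(b,\sigma) = \eta$ for all $b \succeq t$.
\end{itemize}
For pairs of the same type, $(q,\tau) \le (p,\sigma)$ means $q \le p$ and $\tau \supseteq \sigma$.
\end{definition}

\begin{observation}\label{obs:order}\
\begin{enumerate}
\item If $q \le p$ then $v^q(b,Y) \le v^p(b,Y)$. The inequality is strict if $v^p(b,Y) < \eta$ and a new mark of index $b$ lies on $Y$.
\item The relation $\le$ is transitive and is preserved by $\pi_\xi$.
\item If $(p,\sigma)$ is pointed of type $(\eta,t)$, $\xi \le \eta$, and $b \succeq t$, then the \emph{projection} $(\pi_\xi p,\sigma^b)$ is pointed of type $(\xi,b)$.
\item If $(q,\tau)$ is pointed and $q \le p$, then $(p,\tau\rest n^p)$ is pointed.
\end{enumerate}
\end{observation}

\begin{proof}
For $(1)$, consider whether the longest mark of index $b$ on $Y$ is old or new. Transitivity and $(4)$ follow from $(1)$. The rest follows from $v^{\pi_\xi p} = \min(v^p,\xi)$.
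\end{proof}

I now define conditions and forcing together. A \emph{pointed condition} will be a pointed pair whose first coordinate is a condition.

\begin{definition}\label{def:cond}
Let $(p,\sigma)$ be pointed of type $(\eta,t)$. Forcing is defined for sentences over $t$ of level at most $\eta$.
\begin{itemize}
\item It \emph{forces} $[m \in M]$ if $m \in M^p$. It forces $[Y(n,s) = k]$ if $n < n^p$ and $\sigma(n,s) = k$.
\item It forces $\phi = (b,\zeta,\Psi)$ if no pointed condition of type $(\zeta,b)$ extending $(\pi_\zeta p,\sigma^b)$ forces a member of $\Psi$. It \emph{decides} $\phi$ if it forces $\phi$ or a member of $\Psi$.
\end{itemize}
A sentence $\phi = (b,\zeta,\Psi) \in \Fcal$ is \emph{due} at a mark $(b,\sigma)$ of $p$ if this mark has tag at least $\zeta+2$, and so do at least $\#\phi$ shorter marks of $p$ with index $b$ lying on $\sigma$. The corresponding \emph{requirement} is that every pointed $(\pi_\zeta p,\tau)$ of type $(\zeta,b)$ with $\tau \supseteq \sigma$ decides $\phi$. An \emph{$\eta$-condition} is an $\eta$-precondition satisfying all its requirements.
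\end{definition}

This is a recursion on levels. The $\eta$-conditions are defined from forcing at levels $\zeta$ with $\zeta + 2 \le \eta$. Forcing at level $\eta$ is defined from the $\eta$-conditions and forcing at lower levels.

\begin{observation}\label{obs:force}\
\begin{enumerate}
\item Forcing and deciding pass to extensions. Whether $(p,\sigma)$ forces or decides $(b,\zeta,\Psi)$ depends only on $(\pi_\zeta p,\sigma^b)$.
\item If $\zeta + 2 \le \mu \le \eta$, then $p$ and $\pi_\mu p$ have the same requirements for sentences of level $\zeta$. In particular, projections of conditions are conditions.
\item If $q \le p$ and $p$ is a condition, then $q$ satisfies its requirements at all marks of $p$.
\end{enumerate}
\end{observation}

\begin{proof}
Parts $(1)$ and $(2)$ follow from the definitions and observation \ref{obs:order}. For $(3)$, the same sentences are due at an old mark $(b,\sigma)$ in $p$ and in $q$. If $(\pi_\zeta q,\tau)$ is pointed with $\tau \supseteq \sigma$, then it extends the pointed pair $(\pi_\zeta p,\tau\rest n^p)$, which decides the sentence in question.
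\end{proof}

The next lemma says that a free column can be used to steer around marks.

\begin{lemma}\label{lem:detour}
Let $t \preceq b$ and $\xi < \rho(b)$. Suppose $(p,\sigma)$ is pointed of type $(\xi,t)$, and $(q,\tau)$ is pointed of type $(\xi,b)$ and extends $(p,\sigma^b)$. Then there is $\tau' \supseteq \sigma$ with $(\tau')^b = \tau$ such that $(q,\tau')$ is pointed of type $(\xi,t)$. If $t \prec b$ and $n^q > n^p$, then $\tau'(n^p,b)$ can be any sufficiently large number.
\end{lemma}

\begin{proof}
If $t = b$ take $\tau' = \tau$, and if $n^q = n^p$ take $\tau' = \sigma$. Otherwise let $k$ exceed every entry of every mark of $q$. Define the rows $n^p \le n < n^q$ of $\tau'$ as follows. Copy $\tau$ in the columns above $b$, and copy $g^q$ in the columns strictly between $t$ and $b$. In column $b$ put $k$ in row $n^p$ and $0$ afterward.

Since $\rho(b) > \xi$, the required agreement with $g^q$ holds. For $c \succeq b$ we have $v^q(c,\tau') = v^q(c,\tau) = \xi$. For $t \preceq c \prec b$, a new mark of index $c$ lying on $\tau'$ would have $k$ as an entry. So there is none, and $v^q(c,\tau') = v^p(c,\sigma) = \xi$.
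\end{proof}

\begin{lemma}[Extension Lemma]\label{lem:ext}
Let $(p,\sigma)$ be a pointed condition of type $(\eta,t)$. Each of the following can be achieved by a pointed condition $(q,\tau) \le (p,\sigma)$.
\begin{enumerate}
\item[(A)] Given a finite set $B$ of indices $\succeq t$: we have $n^q > n^p$, and $(b,\tau^b) \in M^q$ for every $b \succeq t$ which is in $B$ or is the index of a mark of $q$.
\item[(B)] Given $\xi < \eta$ and a pointed condition $(r,\upsilon) \le (\pi_{\xi+1}p,\sigma)$ of type $(\xi+1,t)$: we have $(\pi_\xi q,\tau) \le (\pi_\xi r,\upsilon)$.
\item[(C)] Given a compound sentence $\phi$ over $t$ of level at most $\eta$: $(q,\tau)$ decides $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, (B) implies (C) for the same $\eta$. Let $\phi = (b,\zeta,\Psi)$, and suppose $(p,\sigma)$ does not force $\phi$. Then some pointed condition $(r,\upsilon) \le (\pi_\zeta p,\sigma^b)$ forces some $\psi \in \Psi$, say of level $\xi < \zeta$. Since $\zeta < \rho(b)$, lemma \ref{lem:detour} gives $(r,\upsilon') \le (\pi_\zeta p,\sigma)$ of type $(\zeta,t)$ with $(\upsilon')^b = \upsilon$. Applying (B) to $(\pi_{\xi+1}r,\upsilon')$ gives an extension of $(p,\sigma)$ which forces $\psi$.

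Now I prove (A) and (B) by induction on $\eta$. If $\eta \le 1$ then nothing is ever due. So for (A) we may append a row of zeros to $\sigma$ and to $g^p$, and add the required marks with tag $\eta$. If $\xi + 1 = \eta$ then (B) holds with $(q,\tau) = (r,\upsilon)$. It therefore suffices to achieve (A) and (B) together when $\xi + 1 < \eta$. For (A) alone, use $\xi = 0$ and $(r,\upsilon) = (\pi_1 p,\sigma)$.

Let $\Gamma$ be the finite set of compound $\phi \in \Fcal$ over $t$ such that $\#\phi \le |M^p|$ and the level $\zeta$ of $\phi$ satisfies $\zeta + 2 \le \eta$. Let $\mu$ be the largest of $\xi$ and the levels of the members of $\Gamma$. Then $\mu + 1 < \eta$, so the lemma holds for $\mu+1$. Starting from $(\pi_{\mu+1}p,\sigma)$, apply (B), then (C) for each member of $\Gamma$, and lastly (A). Call the result $(\bar q,\tau)$. Call the marks of $\bar q$ of the form $(b,\tau^b)$ with $b \succeq t$ \emph{final}. They are new, and they have tag $\mu + 1$ in $\bar q$.

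Define $q$ to have the same length and marks as $\bar q$. Marks of $p$ keep their tags from $p$. Final marks get tag $\eta$. Every other mark $m$ gets tag $\min(h^{\bar q}(m),\mu)$. Let $g^q$ extend $g^p$, with the new rows copied from $g^{\bar q}$ in columns $s$ with $\rho(s) \le \mu$, and from $\tau$ in columns $s$ with $\mu < \rho(s) \le \eta$. Then
\[
\pi_\mu q = \pi_\mu \bar q,
\]
and $\tau_s = g^q_s$ for all $s \succ t$ with $\rho(s) \le \eta$. Clause $(*)$ holds at old marks because it holds in $p$. It holds at final marks by this agreement, and at the remaining marks by the displayed equation.

To see that $q \le p$, take a new mark $(b,\tau')$ and let $v = v^p(b,\tau')$. If the mark is final then $v = \eta$, as $(p,\sigma)$ is pointed. If it is not final and $v > \mu$, then its tag is at most $\mu < v$. If $v \le \mu$, then its tag is below $v$ because $\bar q \le \pi_{\mu+1}p$. Also $(q,\tau)$ is pointed, since every index $b \succeq t$ which has a mark in $q$ has a final mark.

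It remains to check the requirements of $q$. Let $\phi$, of level $\zeta$, be due at a mark $m$. If $\zeta + 2 \le \mu$, the requirement holds because $\pi_\mu q = \pi_\mu\bar q$ is a condition. Otherwise $m$ is old or final. If it is old, use observation \ref{obs:force}$(3)$. Suppose $m = (b,\tau^b)$ is final. Every shorter mark with tag at least $\zeta+2 > \mu$ is old, so $\#\phi \le |M^p|$ and $\phi \in \Gamma$. Hence $\zeta \le \mu$, and $(\pi_\zeta q,\tau^b) = (\pi_\zeta\bar q,\tau^b)$ decides $\phi$. No other string of length $n^q$ extends $\tau^b$, so the requirement holds.

Thus $(q,\tau)$ is a pointed condition. It satisfies (A) by construction, and it satisfies (B) because $\xi \le \mu$.
\end{proof}

Start with the empty pointed condition of type $(\alpha,o)$, and apply (A) repeatedly with finite sets $B$ increasing to $T$. This gives a descending sequence $(p_i,\sigma_i)$ of pointed conditions, with $\sigma_i = g^{p_i}$. Put
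\[
n_i = n^{p_i}, \qquad M = \bigcup_i M^{p_i}, \qquad G = \bigcup_i \sigma_i.
\]
Each mark in $M$ carries a tag, and infinitely many marks of each index lie on $G$. The tags are not part of the real $M$.

\section{An admissible set with no minimal upper bound}\label{sec:neg}

I prove main theorem \ref{main:neg} for $X$ recursive. The general case follows by relativizing throughout to $X$.

By the Gandy basis theorem, fix an $\omega$-model $N$ of $\ZFCm$ whose elementary diagram is coded by a low real $D \le_h \Ocal$. The standard ordinals of $N$ are those below $\gamma$. Since $\Ocal \not\le_h D$, there is a recursive linear order $\lhd$ on $\omega$ which $N$ takes to be a well-order, but which is ill-founded.

Let $|e|$ be the ordinal which $N$ assigns to $e$ in this order. Let $W$ be the set of $e$ with $|e|$ standard. Then $W$ is $\Pi^1_1$ and has order type $\gamma$, and $\omega \setminus W$ has no $\lhd$-least element. Moreover,
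\begin{equation}\tag{$\dagger$}
\text{if $z$ is low then $\omega \setminus W$ is not $\Pi^1_1(z)$,}
\end{equation}
since otherwise $W$ would give a well-order of type $\gamma$ hyperarithmetic in $z$.

\subsection{The cut}

Let $T$ be the set of nonempty finite $\lhd$-descending sequences, with the Kleene--Brouwer order. That is, $s \prec t$ if $s$ properly extends $t$, or if $s(i) \lhd t(i)$ at the first place where they differ. This is a recursive linear order with a least element. Let $\rho(s) = |e|$, where $e$ is the last entry of $s$.

\begin{lemma}\label{lem:cut}
There is a nonempty final segment $C$ of $T$, without a least element, which has the following properties.
\begin{enumerate}
\item $C$ is not $\Pi^1_1(z)$ for any low $z$.
\item $T \setminus C$ is not $\Pi^1_1(D)$.
\item For every $d \notin W$ there is $c \in C$ such that $\rho(s) < |d|$ for all $s \in C$ with $s \preceq c$.
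\item For every $a \notin C$ there is $s \notin C$ with $a \prec s$ and $\rho(s)$ nonstandard.
\end{enumerate}
\end{lemma}

The contrast between $(1)$ and $(2)$ is what separates dependent choice from collection. Property $(1)$ will force new objects into every low upper bound, and property $(2)$ will give admissibility.

\begin{proof}
For $e \in \omega$, let $e^+$ be the $\lhd$-least element of $\{e' < e : e \lhd e'\}$, if this set is nonempty. Here $<$ is the usual order on $\omega$. Let $P = \{e^+ : e \in W\}$, a $\Pi^1_1$ set.

Fix $d \notin W$. If $e \in W$ and $e > d$, then $e^+$ exists and $e^+ \unlhd d$. So only finitely many members of $P$ are $\lhd$-above $d$. Next choose $b \in W$ which is $\lhd$-above every member of $W$ less than $d$. Let $e$ be the numerically least member of $W$ with $b \unlhd e$. Then $e > d$, so $e^+ \unlhd d$, and $e^+ \notin W$ by the choice of $e$.

It follows that $P \setminus W$ has order type $\omega^*$, and that every infinite $\lhd$-descending sequence from $P$ is coinitial in $\omega \setminus W$. By $(\dagger)$, no such sequence is hyperarithmetic in a low real.

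For each infinite $\lhd$-descending sequence $f$ from $P$, put
\[
C_f = \{s \in T : f\rest k \preceq s \text{ for some } k \ge 1\}.
\]
This is a final segment with no least element. There are continuum many such $f$, and different $f$ give different $C_f$. So we can choose $f$ so that $C = C_f$ satisfies $(2)$.

For $(1)$, suppose $C$ is $\Pi^1_1(z)$ with $z$ low. The set of members of $C$ with all entries in $P$ is then $\Pi^1_1(z)$. It contains every $f\rest k$, so it has no least element. Uniformizing and iterating, we get a sequence $s_0 \succ s_1 \succ \cdots$ in this set which is hyperarithmetic in $z$.

The entries $s_j(0)$ are $\lhd$-nonincreasing. If they stabilize, then the entries $s_j(1)$ are eventually defined and nonincreasing, and so on. Either some coordinate changes infinitely often, or all coordinates stabilize and their limits form a descending sequence. In both cases there is an infinite descending sequence from $P$ hyperarithmetic in $z$. This is a contradiction.

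For $(3)$, choose $k \ge 1$ with $f(k-1) \lhd d$, and let $c = f\rest k$. If $s \in C$ and $s \preceq c$, then $f\rest j \preceq s \preceq f\rest k$ for some $j \ge k$. So $s$ extends $f\rest k$, and $\rho(s) \le |f(k-1)| < |d|$.

For $(4)$, if $a \notin C$ then $a$ first differs from $f$ at some place $i$, with $a(i) \lhd f(i)$. Let $s$ be $f\rest(i+1)$ followed by any $e \notin W$ with $e \lhd f(i+1)$.
\end{proof}

\subsection{The truth lemma}

Carry out section \ref{sec:dec} inside $N$, using $T$ and $\rho$. Take $\alpha$ to be a countable limit ordinal of $N$ above every $|e|$, and take $\Fcal$ to be the set of sentences in $L_\alpha^N$. In particular, $\Fcal$ contains every sentence in $L_\gamma$. We obtain $p_i$, $n_i$, $M$, and $G$ in $N$.

Now work outside $N$. Let $\Scal_t$ be the class of all $t$-paths $Y$, whether or not they are in $N$, such that for every $b \succeq t$ infinitely many marks in $M$ of index $b$ lie on $Y$. The relation $Y \in \Scal_t$ is arithmetical in $M$. We have $G^t \in \Scal_t$. If $Y \in \Scal_t$ and $b \succeq t$, then $Y^b \in \Scal_b$.

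\begin{lemma}\label{lem:tags}
Let $Y \in \Scal_t$.
\begin{enumerate}
\item For each $b \succeq t$, every $v^{p_i}(b,Y)$ is nonstandard, and infinitely many marks of index $b$ with nonstandard tags lie on $Y$.
\item If $s \succ t$ and $\rho(s)$ is standard, then $Y_s = G_s$.
\item For standard $\xi$, the pairs $Y[i,\xi] = (\pi_\xi p_i, Y\rest n_i)$ form a descending sequence of pointed conditions of type $(\xi,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose some $v^{p_i}(b,Y)$ were standard. By observation \ref{obs:order}$(1)$, the later values would decrease infinitely often, which is impossible for standard ordinals. Whenever $p_{i+1}$ adds a mark of index $b$ on $Y$, the value $v^{p_{i+1}}(b,Y)$ is the tag of such a new mark. This proves $(1)$. Part $(2)$ follows by applying $(*)$ to arbitrarily long marks of index $t$ on $Y$ with nonstandard tags. Part $(3)$ follows from $(1)$ and $(2)$.
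\end{proof}

A sentence of standard level has a truth value at $(M,Y)$, defined outside $N$ by recursion on levels. Forcing is always meant in the sense of $N$.

\begin{lemma}\label{lem:truth}
Let $Y \in \Scal_t$ and let $\xi$ be standard. A sentence $\phi \in \Fcal$ over $t$ of level at most $\xi$ is true of $(M,Y)$ if and only if some $Y[i,\xi]$ forces it.
\end{lemma}

\begin{proof}
Induct on the level. The case of atoms is clear, so let $\phi = (b,\zeta,\Psi)$.

Suppose $Y[i,\xi]$ forces $\phi$. For $j \ge i$, the projection of $Y[j,\xi]$ to type $(\zeta,b)$ is a pointed condition extending that of $Y[i,\xi]$. So it forces no member of $\Psi$. Since forcing passes to extensions, no $Y[j,\xi]$ at all forces a member of $\Psi$. By induction, $\phi$ is true.

Conversely, suppose $\phi$ is true. Then no $Y[i,\xi]$ forces a member of $\Psi$. By lemma \ref{lem:tags}$(1)$, $\phi$ is due at some mark of some $p_i$ which lies on $Y$. As $p_i$ is a condition, $Y[i,\xi]$ decides $\phi$. Hence it forces $\phi$.
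\end{proof}

\begin{lemma}\label{lem:indep}
Suppose $t \prec s$, with $\rho(t)$ and $\rho(s)$ both nonstandard. If $Y \in \Scal_t$ and $M \oplus Y^s$ is low, then $Y_s \not\le_h M \oplus Y^s$.
\end{lemma}

\begin{proof}
Otherwise $Y_s = F(M \oplus Y^s)$ for an operator $F$. Translate recursive Borel codes for the sets $\{Z : F(Z)(n) = k\}$ into sentences. This gives a family $\langle \chi_{n,k} : n,k \in \omega\rangle \in L_\gamma$ of compound sentences, with index $s$ and a common standard level $\zeta$, such that $\chi_{n,k}$ is true of $(M,Y)$ exactly when $Y(n,s) = k$. Put
\begin{align*}
\bar\chi_{n,k} &= (s,\ \zeta+1,\ \{\chi_{n,k}\}),\\
\theta_{n,k} &= (t,\ \zeta+2,\ \{\bar\chi_{n,k},\ [Y(n,s) = k]\}),\\
\psi &= (t,\ \zeta+3,\ \{\theta_{n,k} : n,k \in \omega\}).
\end{align*}
These are sentences because $\rho(t)$ and $\rho(s)$ are nonstandard, and they belong to $\Fcal$. The sentence $\theta_{n,k}$ says that $\chi_{n,k}$ holds while $Y(n,s) \ne k$. So $\psi$ is true.

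Let $\xi = \zeta + 3$. By lemma \ref{lem:truth}, some $Y[i,\xi]$ forces $\psi$. Put $n = n_i$ and $k = Y(n,s)$. Then some $Y[j,\xi]$ with $j > i$ forces $\chi_{n,k}$. Apply lemma \ref{lem:detour} to $Y[i,\xi]$ and $(\pi_\xi p_j, Y^s\rest n_j)$. We get a pointed condition $(\pi_\xi p_j,\tau) \le Y[i,\xi]$ with $\tau^s = Y^s\rest n_j$ and $\tau(n,s) \ne k$.

This pointed condition forces $\chi_{n,k}$, since that depends only on $\pi_\zeta p_j$ and $\tau^s$. So every pointed condition extending its projection to type $(\zeta+2,t)$ forces $\chi_{n,k}$, and therefore does not force $\bar\chi_{n,k}$. Nor does such an extension force $[Y(n,s) = k]$. Thus $(\pi_\xi p_j,\tau)$ forces $\theta_{n,k}$. This contradicts the fact that $Y[i,\xi]$ forces $\psi$.
\end{proof}

\subsection{The example}

With $C$ as in lemma \ref{lem:cut}, define
\[
A = \bigcup_{a \in C} L_\gamma[M \oplus G^a].
\]
If $a \preceq b$ then $G^b \le_T G^a$, so the terms of this union form a chain. They are all contained in $L_\gamma[D]$, because $M \oplus G \le_T D$. In particular each $M \oplus G^a$ is low. So $A$ is countable, locally countable, and of height $\gamma$.

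\begin{proposition}
$A$ is admissible.
\end{proposition}

\begin{proof}
As $A$ is the union of a chain of admissible sets, only $\Delta_0$-Collection needs proof. Suppose that for every $u \in U$ there is $v \in A$ with $\delta(u,v)$. Here $\delta$ is $\Delta_0$, and $U$ and the parameters of $\delta$ belong to $A$. Let
\[
B = \{a \in T : \exists \beta < \gamma\ \forall u \in U\ \exists v \in L_\beta[M \oplus G^a]\ \delta(u,v)\}.
\]
This set is $\Sigma_1$ over $L_\gamma[D]$, so it is $\Pi^1_1(D)$. If $a \notin C$ then $A \subseteq L_\gamma[M \oplus G^a]$, and collection in the latter set shows $a \in B$. By lemma \ref{lem:cut}$(2)$, $B \ne T \setminus C$. So some $a \in C$ belongs to $B$. The corresponding $L_\beta[M \oplus G^a]$ is a member of $A$ containing all the required witnesses.
\end{proof}

\begin{proof}[Proof of main theorem \ref{main:neg}]
Let $z$ be an upper bound for the reals of $A$. I will find an upper bound $w <_h z$. If $z$ is not low then $D <_h \Ocal \le_h z$, and we take $w = D$. So assume $z$ is low.

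The first step is to show that, near the cut, $z$ has only one candidate for each column. Let $E$ be the set of $s \in T$ for which there are $t,t' \prec s$ and paths $Y \in \Scal_t$ and $Y' \in \Scal_{t'}$, both hyperarithmetic in $z$, with $Y_s \ne Y'_s$. Since $M \le_h z$, the set $E$ is $\Pi^1_1(z)$. By lemma \ref{lem:tags}$(2)$, $\rho(s)$ is nonstandard for every $s \in E$. Hence
\[
\{d \in \omega : \exists s \in E\ \ \rho(s) \le |d|\}
\]
is a $\Pi^1_1(z)$ subset of $\omega \setminus W$. By $(\dagger)$ it omits some $d \notin W$. By lemma \ref{lem:cut}$(3)$, there is then $c \in C$ such that no $s \in C$ with $s \preceq c$ belongs to $E$.

The second step is overspill. Consider the set of $a \in T$ such that either $a \succ c$, or there is $Y \le_h z$ with $Y \in \Scal_a$ and $Y^c = G^c$. This set is $\Pi^1_1(z)$, because $M \oplus G^c \le_h z$. It includes $C$, as witnessed by the paths $G^a$. By lemma \ref{lem:cut}$(1)$ it contains some $a \notin C$. Fix a witness $Y$ for this $a$.

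I claim that $Y_s = G_s$ for every $s \in C$. For $s \succ c$ this holds because $Y^c = G^c$. For $s \preceq c$, choose $b \in C$ with $b \prec s$. Both $Y \in \Scal_a$ and $G^b \in \Scal_b$ are hyperarithmetic in $z$, and $s \notin E$. So they agree in column $s$. It follows that $Y^b = G^b$ for every $b \in C$.

Finally, use lemma \ref{lem:cut}$(4)$ twice to find $t,s \notin C$ with $a \prec t \prec s$ and with $\rho(t)$ and $\rho(s)$ nonstandard. Put $w = M \oplus Y^s$. Then $w \le_h z$. Also $w$ computes $M \oplus Y^b = M \oplus G^b$ for every $b \in C$, so $w$ is an upper bound for the reals of $A$. Lemma \ref{lem:indep}, applied to $Y^t \in \Scal_t$, gives $Y_s \not\le_h w$. But $Y_s \le_h z$, and therefore $w <_h z$.
\end{proof}

\section{Ideals with minimal upper bounds}\label{sec:pos}

Main theorems \ref{main:pos} and \ref{main:seq} both follow from the next result. It says that a minimal upper bound exists as soon as some $\omega$-model of the right standard height can see that the ideal keeps growing.

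\begin{theorem}\label{thm:wide}
Let $I$ be a countable ideal, and let $N \supseteq I$ be an $\omega$-model of $\ZFCm$ whose well-founded part has height $\omega_1^{x_0}$ for some $x_0 \in I$. Suppose that for every $x \in I$ there is $y \in I$ with $N \models y \not\le_h x$. Then $I$ has a minimal upper bound.
\end{theorem}

I give the proof for $x_0$ recursive. In general one relativizes to $x_0$, and the bound is the join of $x_0$ with the real constructed. Thus every real in $N$ is low. A tree on $\omega$ in $N$ is well-founded if and only if $N$ gives it a standard rank.

For an operator $F$, say that $S \subseteq 2^\omega$ is \emph{$F$-large} if for every real $t \in N$ there is $z \in S$ with $t \le_T F(z)$. The real $z$ need not be in $N$. Note that if $S$ is $F$-large and $t \in N$, then $\{z \in S : t \le_T F(z)\}$ is $F$-large too. Call $S$ \emph{good} if it is $\Sigma^1_1(x)$ for some $x \in I$ and is $F$-large for some operator $F$. The whole space is good.

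\begin{lemma}\label{lem:add}
Let the sets $S_k$, for $k \in \omega$, be uniformly $\Sigma^1_1(x)$, where $x \in I$. If $\bigcup_k S_k$ is $F$-large then so is some $S_k$.
\end{lemma}

\begin{proof}
There are trees $U_{k,t}$, uniformly recursive in $x \oplus t$, such that $U_{k,t}$ is well-founded exactly when no $z \in S_k$ has $t \le_T F(z)$. Suppose no $S_k$ is $F$-large. Then for each $k$ there is $t \in N$ such that $N$ gives $U_{k,t}$ a standard rank. Working in $N$, choose for each $k$ a real $t_k$ minimizing this rank. The minimal ranks are standard, so each $U_{k,t_k}$ really is well-founded. Now $\bigoplus_k t_k \in N$ witnesses that $\bigcup_k S_k$ is not $F$-large.
\end{proof}

\begin{lemma}\label{lem:low}
Let $S$ be good, and let $R_e^z$ denote the $e$-th relation recursive in $z$. Then $S$ has a good subset on which either $R_e^z$ is never a well-order, or $R_e^z$ is always a well-order of type less than $\gamma$.
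\end{lemma}

\begin{proof}
Let $S$ be $\Sigma^1_1(x)$ and $F$-large. If the set of $z \in S$ for which $R_e^z$ is not a well-order is $F$-large, we are done. Otherwise there is $t \in N$ such that $R_e^z$ is a well-order whenever $z \in S$ and $t \le_T F(z)$. These well-orders form a $\Sigma^1_1(x \oplus t)$ set, so their types are below some $\beta < \gamma$. The set of $z \in S$ for which $R_e^z$ is a well-order of type less than $\beta$ is then $\Sigma^1_1(x)$ and $F$-large.
\end{proof}

\begin{lemma}\label{lem:code}
Let $p \mapsto y_p$ be a continuous injection of $2^\omega$ into itself, coded by a real $P$. Let $E = \langle d_i : i \in \omega\rangle$ be a list of reals which includes $y_p$ for every eventually zero $p$. For every $z \in 2^\omega$ there are $p_0,p_1,p_2$, arithmetical in $P \oplus E \oplus z$, such that
\[
z \le_T E \oplus y_{p_0} \oplus y_{p_1} \oplus y_{p_2}.
\]
\end{lemma}

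\begin{proof}
Let $Q = \{y_p : p \text{ is eventually zero}\}$. This set is dense in the range of the injection and has no isolated points. For $y$ in the range, let $i_y(n)$ be the least $i$ with $d_i\rest n = y\rest n$. Say that $y$ \emph{moves at} $n$ if $i_y(n+1) \ne i_y(n)$. This depends only on $y\rest(n+1)$, and it is decidable from $E \oplus y$.

A member $y$ of $Q$ moves only finitely often. If it makes no move at or after $m$, then $d_{i_y(m)} = y$. In that case any other member of the range which extends $y\rest m$ must move at or after $m$.

Define $j_0 = 0$ and $j_{k+1} = j_k + 1 + z(k) \bmod 3$. At stage $k$ we have a number $m_k$ and three members of $Q$, numbered $0,1,2$, none of which moves at or after $m_k$. Replace the one numbered $j_k$ by a different member of $Q$ with the same first $m_k$ digits. Then choose $m_{k+1} > m_k$ beyond all moves of the new member. These choices can be made arithmetically in $P \oplus E \oplus z$.

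The three sequences converge to points $y_{p_0},y_{p_1},y_{p_2}$ of the range. Within $[m_k,m_{k+1})$ the point numbered $j_k$ moves, and the other two do not. Since $j_{k+1} \ne j_k$, the order of the moves after $m_0$ determines the sequence $\langle j_k\rangle$, and hence determines $z$.
\end{proof}

\begin{lemma}\label{lem:dich}
Let $S$ be good and let $K$ be an operator. Then $S$ has a good subset $S'$ for which one of the following holds.
\begin{enumerate}
\item There is $y \in I$ with $y \not\le_h K(z)$ for all $z \in S'$.
\item We have $z \le_h K(z)$ for all $z \in S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be $\Sigma^1_1(x)$ and $F_0$-large. We may assume $z \le_T F_0(z)$ for all $z$. Choose $y \in I$ with $N \models y \not\le_h x$. The set $\{z \in S : y \not\le_h K(z)\}$ is $\Sigma^1_1(x \oplus y)$. If it is good then we have $(1)$, so assume it is not.

Then for every operator $F$ there is $t \in N$ such that $y \le_h K(z)$ whenever $z \in S$ and $t \le_T F(z)$. By boundedness, there is an operator $J$ with $y \le_T J(K(z))$ for all these $z$. Let $t_0$ and $J_0$ be obtained in this way from $F_0$. Let $t_1$ and $J_1$ be obtained from the operator
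\[
F_1(z) = \big(F_0(z) \oplus J_0(K(z))\big)^{(\omega)}.
\]

Let $B$ be the set of triples $(y',t_0',t_1')$ such that, for $i = 0,1$ and all $z \in S$,
\[
t_i' \le_T F_i(z) \quad\text{implies}\quad y' \le_T J_i(K(z)).
\]
This is a $\Pi^1_1(x)$ set containing $(y,t_0,t_1)$. So membership in $B$ is equivalent to the well-foundedness of a tree uniformly recursive in $x$ and the triple. The tree for $(y,t_0,t_1)$ is in $N$, so $N$ contains an order-preserving map from it into some recursive well-order. Fix that well-order. Let $\Kcal$ be the $\Pi^0_1(x)$ class of quadruples $(y',t_0',t_1',h)$ where $h$ is such a map for the tree of $(y',t_0',t_1')$. Every member of $\Kcal$ gives a member of $B$, and $N$ contains a member of $\Kcal$ with first coordinate $y$.

Apply Harrison's theorem inside $N$. We get a real $P \in N$ coding a continuous map
\[
p \mapsto (y_p,t_{0,p},t_{1,p},h_p)
\]
from $2^\omega$ into $\Kcal$, with $p \mapsto y_p$ injective. We may take $P$ to be a monotone map from binary strings into the tree of $\Kcal$ which splits in the first coordinate. This is an arithmetical property, so the map has the stated properties for all $p$, including those outside $N$.

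Now take any $z \in S$ with $P \le_T F_0(z)$. If $p$ is eventually zero then $t_{0,p} \le_T F_0(z)$, and so $y_p \le_T J_0(K(z))$. Let $E$ be a list, arithmetical in $J_0(K(z))$, of all members of $2^\omega$ recursive in $J_0(K(z))$. Lemma \ref{lem:code} gives $p_0,p_1,p_2$ arithmetical in $F_0(z) \oplus J_0(K(z))$. Each $t_{1,p_j}$ is therefore recursive in $F_1(z)$, and so each $y_{p_j}$ is recursive in $J_1(K(z))$. We conclude that
\[
z \le_T J_0(K(z))^{(\omega)} \oplus J_1(K(z)).
\]
The set $S'$ of all $z \in S$ satisfying this inequality is $\Sigma^1_1(x)$. We have just seen that it contains every $z \in S$ with $P \le_T F_0(z)$, so it is $F_0$-large. This gives $(2)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:wide}]
Build a descending sequence of good sets $S_0 \supseteq S_0' \supseteq S_1 \supseteq S_1' \supseteq \cdots$. The sets $S_i$ are chosen so as to carry out countably many tasks.
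\begin{itemize}
\item For each $y \in I$, pass from an $F$-large set to its subset where $y \le_T F(z)$.
\item For each $e$, apply lemma \ref{lem:low}.
\item For each operator $K$, apply lemma \ref{lem:dich}.
\end{itemize}

The sets $S_i'$ ensure a nonempty intersection. Write $S_i$ as the projection of a tree $U_i$ recursive in a member of $I$. Choose strings $\sigma_i$ and $\tau_{j,i}$, for $j \le i$, of length $i$ and extending those chosen at the previous stage. Let $S_i'$ consist of the $z \in S_i$ which extend $\sigma_i$ and which have, for each $j \le i$, a witness through $U_j$ extending $\tau_{j,i}$. The countably many possible choices give sets covering $S_i$. By lemma \ref{lem:add}, some choice makes $S_i'$ good.

Let $z = \bigcup_i \sigma_i$. Then $\bigcup_i \tau_{j,i}$ witnesses $z \in S_j$ for each $j$. By the first kind of task, $z$ is an upper bound for $I$. By the second, $z$ is low. If $w \le_h z$, then $w = K(z)$ for some operator $K$. By the third kind of task, either $w$ is not an upper bound for $I$ or $z \le_h w$.
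\end{proof}

\begin{proof}[Proof of main theorem \ref{main:pos}]
Consider the $\mathcal L_A$-theory consisting of $\ZFCm$, the sentences of fact \ref{fact:omit} describing the members of $A$, and the sentences $\dot y \not\le_h \dot x$ for all pairs with $R(x,y)$. It is $\Sigma_1$ over $A$, and it holds in $H_{\omega_1}$. By fact \ref{fact:omit} it has a model $N$ with the same standard ordinals as $A$. Apply theorem \ref{thm:wide} to $N$ and the ideal of reals in $A$.

For the last assertion, let $R(x,y)$ say that $y$ codes an $\omega$-model of $\Sigma^1_1$-$\mathsf{AC}_0$ containing $x$. This relation is $\Delta^1_1$, hence $\Sigma_1$ over $A$. Such a model contains every real hyperarithmetic in $x$, so $y \not\le_h x$ by diagonalization. Finally, $\ATR_0$ proves that every real belongs to such a coded model \cite[section VIII.4]{simpson2009}.
\end{proof}

\begin{proof}[Proof of main theorem \ref{main:seq}]
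Let $X = \bigoplus_n x_n$. Consider the codes for $\omega$-models of $\ZFCm$ which contain $X$ and satisfy $x_{n+1} \not\le_h x_n$ for all $n$. They form a $\Sigma^1_1(X)$ set. It is nonempty, as one sees from a countable elementary submodel of $H_{\omega_1}$. By the Gandy basis theorem there is such a model $N$ whose well-founded part has height $\omega_1^X = \omega_1^{x_0}$.

Let $I$ be the ideal generated by the $x_n$. If $x \le_h x_n$ then $N$ agrees that this is so, and therefore $N \models x_{n+1} \not\le_h x$. Apply theorem \ref{thm:wide}.
\end{proof}

Theorem \ref{thm:wide} shows that one feature of section \ref{sec:neg} was unavoidable. Suppose an ideal has no minimal upper bound and is contained in an $\omega$-model of $\ZFCm$ of standard height $\ck$. Then the model must believe that every member of the ideal is hyperarithmetic in one fixed member. This condition does not by itself rule out a minimal upper bound, as principal ideals show. I do not know how to close the gap.

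\begin{question}
Is there a structural characterization of the countable admissible sets whose hyperdegrees have a minimal upper bound?
\end{question}

\end{document}
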